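\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\A}{\mathcal A}
\newcommand{\CL}{\mathcal L}
\newcommand{\g}{\mathfrak g}
\newcommand{\uu}{\mathbf u}
\newcommand{\SL}{\mathsf{SL}_2}

\title{\textbf{Rigidity of modular resurgence}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fantini and Rella conjectured that a $q$-series with modular resurgent asymptotics is recovered by median resummation and is a holomorphic quantum modular form. We determine exactly when these conclusions hold for $q$-series attached to pure Euler products that are not of cuspidal size. No functional equation is assumed, and nothing arithmetic is assumed about the Stokes data. The two conclusions turn out to be equivalent. Either one forces the Borel singularities to be spaced by $2\pi i/N$ with $N$ an integer, gives quantum modularity for all of $\Gamma_1(N)$, and identifies the series as an explicit Eisenstein series. For coefficients of any size, we show that median resummation of an exact tower is equivalent to a functional equation. The main arithmetic input is Tao's theorem on two-point correlations of multiplicative functions.
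\end{abstract}

\section{Introduction}

The expansion of a $q$-series at $q=1$ usually diverges, and the singularities of its Borel transform often encode a second $q$-series. Fantini and Rella~\cite{FR} singled out the simplest pattern of this kind: one tower of equally spaced singularities, whose Stokes constants are coefficients of $L$-functions. They conjectured that a $q$-series with such asymptotics equals the median resummation of its expansion~\cite[Conj.~1]{FR} and is a holomorphic quantum modular form for a subgroup of $\SL(\Z)$~\cite[Conj.~2]{FR}. Their main theorems deduce both conclusions from the functional equation of a level-one Maass cusp form with spectral parameter $1/2$. They also asked how the two conjectures are related and which $L$-functions can occur.

Further families have since been treated: local $\mathbb P^2$~\cite{FRphys}, sums of logarithms of $q$-Pochhammer symbols~\cite{FR25,AM}, Zagier's original examples~\cite{MR}, and vector-valued Eichler integrals~\cite{CCFR}. See also~\cite{BD} for Lambert series with characters. These works start from a series whose automorphic origin is known. Here we start from the conclusions of the conjectures and recover the series. Throughout, $e(x)=e^{2\pi ix}$, $q=e(y)$ with $y\in\HH$, and
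\[
\g(y)=\sum_{m\ge1}a_mq^m,\qquad L(s)=\sum_{m\ge1}\frac{a_m}{m^s},\qquad \Lambda(s)=(2\pi)^{-s}\Gamma(s)L(s),
\]
where the $a_m$ grow at most polynomially. We write $\sigma_0$ for the divisor function.

\begin{definition}
$L$ is \emph{pure of exponent} $\alpha\in\R$ if $a_m=m^\alpha\lambda_m$, where $\lambda$ is multiplicative, $|\lambda_m|\le\sigma_0(m)^C$ for some $C$, and $\sum_p|\lambda_p|^2/p=\infty$.
\end{definition}

This is a Ramanujan bound that is attained on average. It imposes neither a degree nor a shape on the Euler factors. A cusp form of weight $k$ has exponent $(k-1)/2$.

We say that $\g$ has a \emph{resurgent tower} of weight $k\in\Z$ and action $\A$ if the Borel transform of the expansion of $y^k\g(y)$ has only simple poles, located on $\A\Z$. The precise conventions are in Section~\ref{sec:towers}. The paradigm of~\cite{FR} has weight $0$, and the Maass examples there have weight $1$.

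\begin{theorem}\label{thm:main}
Let $\g$ have a resurgent tower of weight $k$ and action $\A$, and let $L$ be pure of exponent $\alpha\neq(k-1)/2$. The following are equivalent.
\begin{enumerate}
\item $\g$ is median resummable.
\item For a single $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL(\Z)$ with $c\ne0$, the function $(cy+d)^{-k}\g(\gamma y)-\g(y)$ extends holomorphically across the half-line $cx+d>0$.
\item $N=2\pi/|\A|$ is an integer, and $\g$ is a holomorphic quantum modular form of weight $k$ for $\Gamma_1(N)$.
\item There are primitive characters $\chi_1,\chi_2$ and a finite product $P(s)=\prod_pP_p(p^{-s})$ of polynomials with $P_p(0)=1$ such that
\begin{equation}\label{eq:eis}
L(s)=P(s)\,L(s,\chi_1)\,L(s-k+1,\chi_2),\qquad \chi_1\chi_2(-1)=(-1)^{k+1}.
\end{equation}
\end{enumerate}
In this case $\A=\pm2\pi i/N$ with $N=N_1N_2D$, where $N_j$ is the conductor of $\chi_j$ and $D=\prod_pp^{\deg P_p}$. The Stokes constants satisfy $S_{-m}=\chi_2(-1)S_m$, and for $m>0$ they are proportional to the coefficients of
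\begin{equation}\label{eq:dual}
L^*(s)=D^{k-s}P(k-s)\,L(s,\bar\chi_2)\,L(s-k+1,\bar\chi_1).
\end{equation}
The same holds for $\alpha=(k-1)/2$ if a twist of $L$ by a primitive character has a pole on the line $\Re s=\alpha+1$, provided that $\A\in2\pi i\Q$ is added to condition~1.
\end{theorem}

The theorem does not claim that the four conditions always hold. It shows that the conclusions of the two conjectures stand or fall together, and it lists the cases in which they hold. The $L$-function property of the Stokes constants, which is a hypothesis in~\cite{FR}, becomes a consequence. The group is also notable. Median resummation directly controls only the matrix $\left(\begin{smallmatrix}1&0\\N&1\end{smallmatrix}\right)$. Together with the translations, this generates the group that appears in~\cite{FR25}, which has infinite index for $N\ge5$.

Our second result needs no Euler product and includes the cuspidal case. As in~\cite{FR}, put $L_\pm(s)=\pm\sum_{m>0}S_{\pm m}m^{-s}$.

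\begin{theorem}\label{thm:FE}
Let $k\in\Z$ and $N>0$, and let $(S_m)_{m\neq0}$ have polynomial growth, with $(S_1,S_{-1})\ne(0,0)$. The following are equivalent.
\begin{enumerate}
\item $\g$ has an exact tower of weight $k$, action $2\pi i/N$ and Stokes constants $S_m$, and is median resummable.
\item $L$ continues meromorphically to $\C$ with finitely many poles, has finite order in vertical strips, and satisfies, for $\Re s$ sufficiently negative,
\begin{equation}\label{eq:FE}
\Lambda(s)=\frac{i^{-k-1}}2\Big(\frac{2\pi}N\Big)^{s-k}\Gamma(k-s)\,\frac{\cos(\pi s)L_+(k-s)-(-1)^kL_-(k-s)}{\sin\pi s}.
\end{equation}
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} is a converse theorem without twists. The closest results of this type assume a global functional equation and small conductor. Conrey and Farmer~\cite{CF} treat holomorphic cusp forms of several small levels, and Kaczorowski and Perelli~\cite{KP} characterize $\zeta(s)^2$ in conductor one. For recent work on the twistless problem, see~\cite{BLZ}.

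The proof first shows, by a construction modelled on Patterson's conformal measures~\cite{Pat}, that the coefficients of $\g$ correlate with their shifts. A sieve bound, used as in Holowinsky's work~\cite{Hol}, and Tao's theorem~\cite{Tao} then show that they imitate a character. This use of correlations follows the strategy for the Erd\H os discrepancy problem~\cite{EDP}. Finally, the growth of $\g$ at the roots of unity determines every Euler factor.

Section~\ref{sec:basics} fixes definitions and records the tools. Section~\ref{sec:FE} proves Theorem~\ref{thm:FE} and treats the series in Eq.~\eqref{eq:eis}. Section~\ref{sec:rigid} proves Theorem~\ref{thm:main}, and Section~\ref{sec:end} describes what is left open.

\section{Basics of resurgence, quantum modularity, and multiplicative functions}\label{sec:basics}

\subsection{Resurgent towers}\label{sec:towers}

\begin{definition}
$\g$ has a \emph{resurgent tower} of weight $k\in\Z$ and action $\A\in\C^\times$ if
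\[
\g(y)\sim\Pi(y)+\sum_{n\ge n_0}c_ny^n\qquad(y\to0,\ y\in i\R_{>0}),
\]
where $\Pi$ is a finite linear combination of terms $y^\beta(\log y)^j$, $n_0+k\ge1$, and
\[
B(\zeta)=\sum_{n\ge n_0}\frac{c_n\zeta^{n+k-1}}{\Gamma(n+k)}
\]
has the following properties.
\begin{enumerate}
\item It is meromorphic on $\C$, with at most simple poles at the points $\A m$, $m\in\Z_{\ne0}$, of residue $-S_m/2\pi i$.
\item The $S_m$ have polynomial growth, and $(S_1,S_{-1})\ne(0,0)$.
\item For some $K$, $|B(\zeta)|\le Ke^{K|\zeta|}$ at distance at least $|\A|/4$ from $\A\Z$.
\end{enumerate}
The tower is \emph{exact} if $c_n=\frac{\Gamma(n+k)}{2\pi i}\sum_{m\ne0}S_m(\A m)^{-n-k}$ for all large $n$.
\end{definition}

The term $\Pi$ allows for contributions such as $1/y$ and $\log y$, which occur for local $\mathbb P^2$. Exactness is the large-order relation of~\cite[Section~3.1]{FR}; Theorem~\ref{thm:main} does not assume it. For any tower and large $n$, the residues of $\Lambda(s)=\int_0^\infty\g(it)t^{s-1}dt$ and the two nearest poles of $B$ give
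\begin{equation}\label{eq:cn}
\frac{(2\pi i)^n}{n!}L(-n)=c_n=\frac{\Gamma(n+k)}{2\pi i\,\A^{n+k}}\Big(S_1+(-1)^{n+k}S_{-1}+O\big((2/3)^n\big)\Big).
\end{equation}

Let $s_\theta(y)=\int_0^{e^{i\theta}\infty}e^{-\zeta/y}B(\zeta)\,d\zeta$, and let $s_\pm$ be the sums for $\theta$ slightly larger and slightly smaller than $\pi/2$.

\begin{definition}
$\g$ is \emph{median resummable} if $\A\in i\R$ and $\g=\Pi+\frac12y^{-k}(s_++s_-)$ for small $y\in i\R_{>0}$. We then normalize $\A=2\pi i/N$ with $N>0$ real.
\end{definition}

For an exact tower, this identity extends to $\HH$ by analytic continuation.

\begin{rmk}
The condition $\A\in i\R$ costs nothing when $\sum_{m>0}S_mz^m$ has radius of convergence $1$. For any other direction, a boundary ray of the half-plane $\Re(\A/y)>0$ lies in $\HH$. Near $0$, both $\g$ and one lateral sum continue across this ray. If $\g$ were the median sum, the discontinuity $\sum_{m>0}S_me^{-m\A/y}$ would continue as well. Then $\sum_{m>0} S_mz^m$ would continue across the whole unit circle, which is impossible.
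\end{rmk}

\subsection{Quantum modular forms}

For $\gamma\in\SL(\R)$, put $\g|\gamma=(cy+d)^{-k}\g(\gamma y)$ and $h_\gamma=\g|\gamma-\g$. Following Zagier, as in~\cite{FR}, $\g$ is a \emph{holomorphic quantum modular form} for $\Gamma$ if each $h_\gamma$, $\gamma\in\Gamma$, extends holomorphically to $\C_\gamma=\{y:cy+d\notin\R_{\le0}\}$. We have $h_{\gamma^{-1}}=-h_\gamma|\gamma^{-1}$ and $\gamma\C_\gamma=\C_{\gamma^{-1}}$. So it suffices to consider $c>0$.

\begin{lemma}\label{lem:local}
If $\g$ is median resummable and $\gamma=\left(\begin{smallmatrix}1&0\\N&1\end{smallmatrix}\right)$, then $h_\gamma$ extends holomorphically across some interval $(0,\epsilon)$.
\end{lemma}

\begin{proof}
By the residue theorem, $s_+-s_-=\sum_{m>0}S_me(-m/Ny)$. Hence
\[
\g(y)=\Psi(y)+\tfrac12y^{-k}\sum_{m>0}S_me(-m/Ny),\qquad\Psi=\Pi+y^{-k}s_{\pi/4}.
\]
The function $\Psi$ is holomorphic in the disc $\Re(e^{i\pi/4}/y)>K$, which contains an interval $(0,\epsilon)$. The second summand is invariant under $|\gamma$, and $\gamma$ maps $(0,\epsilon)$ into itself. So $h_\gamma=\Psi|\gamma-\Psi$ extends.
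\end{proof}

\subsection{Multiplicative functions}

We use three published results. Write $\mathbb D(f,f';x)^2=\sum_{p\le x}(1-\Re f(p)\overline{f'(p)})/p$. For functions bounded by $1$, $\mathbb D$ satisfies the triangle inequality.

\emph{The sieve bound}~\cite{NT}. If $f$ is multiplicative with $|f_m|\le\sigma_0(m)^C$ and $h\ge1$ is fixed, then
\begin{equation}\label{eq:NT}
\sum_{m\le x}|f_mf_{m+h}|\ll\frac{x}{(\log x)^2}\exp\Big(2\sum_{p\le x}\frac{|f_p|}p\Big).
\end{equation}
For odd $h$, one first splits the sum by the parity of $m$ to remove the fixed divisor $2$.

\emph{Tao's theorem}~\cite[Thm.~1.3, with $\omega=x$]{Tao}. Given integers $a,b,h\ge1$ and $\eta>0$, there is $A$ with the following property. If $\xi$ is multiplicative, $|\xi|\le1$, $x\ge A$, and
\[
\Big|\sum_{n\le x}\frac{\xi(an+b+h)\overline{\xi(an+b)}}n\Big|\ge\eta\log x,
\]
then $\mathbb D(\xi,\chi(n)n^{it};x)^2<A$ for some character $\chi$ of period at most $A$ and some $|t|\le Ax$.

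\emph{The Vinogradov--Korobov bound} (see~\cite{Ford}). For $\sigma>1$ and $\chi$ of bounded modulus,
\begin{equation}\label{eq:VK}
L(\sigma+it,\chi)\ll(\log(|t|+3))^{2/3}+\mathbf 1_{\chi\text{ principal}}\,|t|^{-1}.
\end{equation}

We also need an approximation lemma. For $0<\delta<1$, let $Z_f(\delta)=\sum|f_m|^2m^{-1-\delta}$, and let $\uu_\delta[f]\in\ell^2$ be the unit vector with entries $f_mm^{-(1+\delta)/2}Z_f(\delta)^{-1/2}$.

\begin{lemma}\label{lem:approx}
Let $f$ be multiplicative with $|f_m|\le\sigma_0(m)^C$. Let $\xi$ be completely multiplicative with $|\xi|\le1$ and $\sum_p|f_p-\xi(p)|^2/p<\infty$. Let $f^Y$ be the multiplicative function whose value at $p^j$ is $\xi(p)^j$ if $p>Y$, is $f_{p^j}$ if $p,j\le Y$, and is $0$ if $p\le Y<j$. Then, uniformly in $\delta$,
\[
\min_{|z|=1}\|\uu_\delta[f]-z\,\uu_\delta[f^Y]\|\longrightarrow0\qquad(Y\to\infty).
\]
\end{lemma}

\begin{proof}
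The inner product of the two vectors is the product over $p$ of the inner products of the normalized local vectors. Before normalization these are $(f_{p^j}p^{-j(1+\delta)/2})_{j\ge0}$ and its analogue for $f^Y$. Both have norm at least $1$, so normalizing does not increase their distance. Therefore
\[
2-2\big|\langle\uu_\delta[f],\uu_\delta[f^Y]\rangle\big|\le\sum_{p,j}|f_{p^j}-f^Y_{p^j}|^2p^{-j},
\]
and the right side tends to $0$.
\end{proof}

\section{Median resummation and functional equations}\label{sec:FE}

\subsection{Proof of Theorem~\ref{thm:FE}}

Put $\xi_m=2\pi m/N$ and take an integer $J$ large. Consider the exact series with Stokes constants $S_m$ and $n_0=J+1-k$. Its Borel transform is
\[
-\frac1{2\pi i}\sum_{m\neq0}S_m\frac{(\zeta/i\xi_m)^J}{\zeta-i\xi_m}.
\]
Its median sum at $y=it$ is therefore
\[
M(t)=-\frac1{2\pi i}\sum_{m\ne0}S_m\;\mathrm{PV}\!\!\int_0^\infty e^{-\xi/t}\,\frac{(\xi/\xi_m)^J}{\xi-\xi_m}\,d\xi ,
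\]
where the principal value is the mean of the integrals along two rays $\arg\xi=\pm\epsilon$.

For $-J-1<\Re w<-J$, the Mellin transform of $M$ can be computed termwise along these rays, by absolute convergence. We have $\int_0^\infty e^{-\xi/t}t^{w-1}dt=\Gamma(-w)\xi^w$ and
\[
\mathrm{PV}\!\!\int_0^\infty\xi^w\frac{(\xi/\xi_m)^J}{\xi-\xi_m}\,d\xi=-\pi|\xi_m|^w\cdot
\begin{cases}\cot\pi w,&m>0,\\ 1/\sin\pi w,&m<0.\end{cases}
\]
Taking $w=s-k$, we find that the right side of Eq.~\eqref{eq:FE} is the Mellin transform of $(it)^{-k}M(t)$ in the strip $-n_0<\Re s<1-n_0$.

Assume condition~1. For large $J$ we have $\g(it)=\Pi(it)+(it)^{-k}M(t)$, where the first terms of the series have been moved into $\Pi$ and all exponents in $\Pi$ have real part at most $n_0-1$. Then
\[
\Lambda(s)=\int_1^\infty\g(it)t^{s-1}dt+\int_0^1(\g-\Pi)(it)\,t^{s-1}dt+\int_0^1\Pi(it)t^{s-1}dt.
\]
The last integral is a rational function of $s$, and it equals $-\int_1^\infty\Pi(it)t^{s-1}dt$ in the strip. This continues $\Lambda$ to $\Re s>-n_0$, bounds it in vertical strips away from its poles, and proves Eq.~\eqref{eq:FE}. That equation shows that $L$ has no poles for $\Re s$ sufficiently negative. So condition~2 holds.

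Assume condition~2. The function $\Lambda$ decays exponentially on vertical lines far to the right and far to the left. By the Phragm\'en--Lindel\"of principle, it also decays between them. Move the contour in $\g(it)=\frac1{2\pi i}\int\Lambda(s)t^{-s}ds$ into the strip. The finitely many residues form $\Pi(it)$, and the remaining integral is $(it)^{-k}M(t)$. This is condition~1. \qed

\subsection{From Eisenstein series}

The first part of the next proposition contains the summability of the weighted sums of~\cite{FR25,AM}. Quantum modularity of Eisenstein series is known in many forms~\cite{LZ,BC,Fol}. We include a proof, by Shintani's cone decomposition, to have the precise group and domain.

\begin{prop}\label{prop:eis}
Let $L$ be as in Eq.~\eqref{eq:eis} and put $N=N_1N_2D$.
\begin{enumerate}
\item $\g$ has an exact tower of weight $k$ and action $2\pi i/N$, with the Stokes constants given in Theorem~\ref{thm:main}, and is median resummable.
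\item $\g$ is a holomorphic quantum modular form of weight $k$ for $\Gamma_1(N)$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\chi$ is primitive of conductor $N_\chi$ and $\chi(-1)=(-1)^\varepsilon$, then
\begin{equation}\label{eq:dir}
L(s,\chi)=C_\chi(2\pi/N_\chi)^s\sin\big(\tfrac\pi2(s+\varepsilon)\big)\,\Gamma(1-s)L(1-s,\bar\chi),\qquad C_\chi\neq0.
\end{equation}
Apply this to both Dirichlet $L$-functions in Eq.~\eqref{eq:eis}. By the parity condition the two sines agree up to sign, so their product is $\pm\frac12(\cos\pi s-\chi_1(-1))$. Hence, with $C'\ne0$,
\[
\Lambda(s)=C'\Big(\frac{2\pi}N\Big)^s\Gamma(k-s)\,\frac{\cos\pi s-\chi_1(-1)}{\sin\pi s}\,L^*(k-s).
\]
This is Eq.~\eqref{eq:FE} with $L_+$ proportional to $L^*$ and $L_-=-\chi_2(-1)L_+$. The first coefficient of $L^*$ is nonzero. So part~1 follows from Theorem~\ref{thm:FE}.

For part~2, it suffices to treat the value at $\kappa=k$ of
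\[
E_\kappa(y)=\sum_{m,n\ge1}\chi_1(m)\chi_2(n)n^{\kappa-1}q^{lmn},\qquad l\mid D,
\]
which is entire in $\kappa$. For $\Re\kappa>2$, the Lipschitz formula gives
\[
E_\kappa(y)=C(\kappa)\sum_{m>0,\ n\in\Z}\frac{\phi(m,n)}{(my+n)^\kappa}.
\]
Here $C(\kappa)$ is meromorphic, and $\phi(m,n)=\chi_1(m/lN_2)\bar\chi_2(n)$ if $lN_2\mid m$ and $\phi(m,n)=0$ otherwise. The function $\phi$ is invariant under the right action of $\Gamma_1(N)$.

Let $\gamma\in\Gamma_1(N)$ with $c>0$, and put $z=cy+d$ and $\vartheta=\arg z$. Then $E_\kappa$ is a sum over the lattice points with argument in $(0,\pi)$. The function $z^{-\kappa}E_\kappa(\gamma y)$ is the same sum over the arguments in $(\vartheta,\vartheta+\pi)$. The difference involves only the cones $(0,\vartheta]$ and $[\pi,\pi+\vartheta)$. After reflecting the second cone, it is a finite combination, with coefficients meromorphic in $\kappa$, of Barnes zeta functions
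\[
\sum_{j,j'\ge0}\big(x_1+Nj+(x_2+Nj')z\big)^{-\kappa}=\frac1{\Gamma(\kappa)}\int_0^{e^{-i\vartheta/2}\infty}\frac{e^{-(x_1+x_2z)t}\,t^{\kappa-1}\,dt}{(1-e^{-Nt})(1-e^{-Nzt})}.
\]
Here $x_1,x_2\ge0$ are not both zero. The integral continues holomorphically to $z\notin\R_{\le0}$ and meromorphically in $\kappa$. The cocycle is entire in $\kappa$ when $y\in\HH$. So its polar coefficients at $\kappa=k$ vanish on $\HH$, and hence on $\C_\gamma$.
\end{proof}

\begin{rmk}
A Maass newform of weight $0$, level $N$ and eigenvalue $1/4$ has the gamma factor of a product of two Dirichlet $L$-functions of equal parity. The computation above then gives Eq.~\eqref{eq:FE} with $k=1$. So Theorem~\ref{thm:FE} yields the summability theorem of~\cite{FR} at every level, together with its converse; compare~\cite{MR}. Higher level is essential here, because $\SL(\Z)$ has no cusp form of eigenvalue $1/4$.
\end{rmk}

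\section{Rigidity}\label{sec:rigid}

In this section $L$ is pure of exponent $\alpha$. We assume that $h_\gamma$ extends holomorphically across an interval $I$, in one of two situations:
\begin{itemize}
\item[(Q)] $\gamma\in\SL(\Z)$, $c>0$, and $I=\{x:cx+d>0\}$;
\item[(M)] $\gamma=\left(\begin{smallmatrix}1&0\\N&1\end{smallmatrix}\right)$ with $N>0$ real, and $I=(0,\epsilon)$.
\end{itemize}
The following statement involves no asymptotic expansion.

\begin{theorem}\label{thm:rigid}
Suppose that $\alpha\ne(k-1)/2$. Alternatively, suppose that a primitive twist of $L$ has a pole on the line $\Re s=\alpha+1$ and, in case~(M), that $N\in\Q$. Then
\[
L(s)=P(s)\,L(s-\nu_1,\chi_1)\,L(s-\nu_2,\chi_2),\qquad\nu_1+\nu_2=k-1,
\]
where $P$ is as in Theorem~\ref{thm:main}, $\nu_1,\nu_2\in\C$, the characters are primitive, and the last factor may be absent.
\end{theorem}

\subsection{Behaviour at the real line}

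Write $Z=Z_\lambda$. Purity gives $Z(\delta)\to\infty$ as $\delta\to0$. Define
\[
C_\delta(h)=\frac1{Z(\delta)}\sum_{m\geq1}\frac{\lambda_{m+h}\bar\lambda_m}{(m(m+h))^{(1+\delta)/2}},
\]
which is the inner product of $\uu_\delta[\lambda]$ with its shift by $h$. For $\tau\in\R$, put
\[
s_0=\alpha+1+i\tau,\qquad w_m=\lambda_mm^{-i\tau},\qquad W_\delta(x)=\sum_{m\ge1}\frac{w_me(mx)}{m^{1+\delta}}.
\]

\begin{lemma}\label{lem:transfer}
\leavevmode
\begin{enumerate}
\item For $x\in I$, as $\delta\to0$, we have $W_\delta(x)=(cx+d)^{2s_0-k+2\delta}\,W_\delta(\gamma x)+O(1)$.
\item If $\alpha\ne(k-1)/2$, there are $h_0$ and $\eta_0>0$ such that $\max_{1\le h\le h_0}|C_\delta(h)|\ge\eta_0$ for all small $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an integer $r\ge0$ with $\beta=\alpha+r>0$, and write $y=x+it$. Since $\lambda_m\ll m^{1/4}$, as $t\to0$ we have
\[
\g^{(r)}\ll t^{-\beta-5/4},\qquad \g^{(r+1)}\ll t^{-\beta-9/4},\qquad \g^{(j)}\ll t^{-\beta-1/4}\quad(j<r).
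\]
Differentiating $h_\gamma$ a total of $r$ times gives, locally uniformly in $x\in I$,
\begin{equation}\label{eq:der}
(cy+d)^{-k-2r}\g^{(r)}(\gamma y)=\g^{(r)}(y)+O(t^{-\beta-1/4}).
\end{equation}
Now $\gamma y=\gamma x+it(cx+d)^{-2}+O(t^2)$, so
\[
\g^{(r)}(x+it)=(cx+d)^{-k-2r}\g^{(r)}\big(\gamma x+it(cx+d)^{-2}\big)+O(t^{-\beta-1/4}).
\]
For $s=s_0+r+\delta$, we have $\int_0^\infty\g^{(r)}(x+it)t^{s-1}dt=(2\pi i)^r(2\pi)^{-s}\Gamma(s)W_\delta(x)$. The error term and the range $t\ge1$ contribute $O(1)$ to this integral. This proves part~1.

Suppose that part~2 fails. Then $C_\delta(h)\to0$ for every $h\ge1$, along some sequence $\delta\to0$. Consider the positive measures
\[
d\mu_\delta=Z(\delta)^{-1}|\g^{(r)}(x+it)|^2\,t^{2\beta+\delta}\,dx\,dt,
\]
which are periodic in $x$. Termwise integration gives, for $h\ge0$,
\[
\int_{0\le x<1}e(-hx)\,d\mu_\delta=C_*\,C_\delta(h)+o(1),\qquad C_*=(2\pi)^{2r}(4\pi)^{-2\beta-1}\Gamma(2\beta+1).
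\]
The mass of one period of any region $t\ge t_0>0$ tends to zero. So $\mu_\delta$ tends weakly to the measure $C_*\,dx$ on $\R$.

Let $\varphi$ be continuous on the closed upper half-plane, with compact support near a point of $I$. The error in Eq.~\eqref{eq:der} is square integrable against $t^{2\beta}dx\,dt$ on this support. A change of variables therefore gives
\[
\int\varphi(\gamma^{-1}y)\,d\mu_\delta=\int\varphi(y)\,|cy+d|^{2k-4\alpha-4}\,d\mu_\delta+o(1).
\]
In the limit we get $(cx+d)^{-2}=(cx+d)^{2k-4\alpha-4}$ on $I$. Since $c\ne0$, this forces $k=2\alpha+1$, a contradiction.
\end{proof}

\subsection{The coefficients imitate a character}

\begin{prop}\label{prop:pret}
If $\alpha\ne(k-1)/2$, there are $\tau\in\R$ and a primitive character $\chi_0$ such that
\[
\sum_p\frac{|w_p-\bar\chi_0(p)|^2}p<\infty .
\]
Moreover, $W_\delta(x)=o\big(\sqrt{Z(\delta)/\delta}\,\big)$ for every irrational $x$.
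\end{prop}

\begin{proof}
\emph{Step 1: the moduli.} Let $U_n$ and $V_n$ be the sums of $|\lambda_p|^2/p$ and of $(1-|\lambda_p|)^2/p$ over $p\le x_n=\exp(e^n)$. Both have bounded increments, and $U_n\to\infty$. We claim that $V_n$ is bounded.

Since $2|\lambda_p|=1+|\lambda_p|^2-(1-|\lambda_p|)^2$, Eq.~\eqref{eq:NT} and partial summation give
\[
\sum_{x_n<m\le x_{n+1}}\frac{|\lambda_m\lambda_{m+h}|}m\ll e^{U_n-V_n}.
\]
Put $\nu=\lfloor\log(1/\delta)\rfloor$. The Euler product gives $Z(\delta)\asymp e^{U_\nu}$. For $n>\nu$, the factor $m^{-\delta}$ decays doubly exponentially in $n-\nu$. Hence
\[
C_\delta(h)\ll e^{-U_\nu}+\sum_{n\le\nu}e^{U_n-U_\nu-V_n}.
\]
We have $|\lambda_p|^2+(1-|\lambda_p|)^2\ge1/2$. So for each large $n$, either $U_{n+1}-U_n>1/5$ or $V_{n+1}-V_n>1/5$.

Fix a large $n_1$. The terms with $n\geq n_1$ of each of these two kinds are dominated by a geometric series with sum $O(e^{-V_{n_1}})$. The terms with $n<n_1$ tend to zero as $\delta\to0$. If $V_n\to\infty$, it follows that $C_\delta(h)\to0$ for every $h\geq1$. This contradicts Lemma~\ref{lem:transfer} and proves the claim.

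\emph{Step 2: the phases.} Let $\xi$ be completely multiplicative and unimodular, with $\lambda_p=|\lambda_p|\xi(p)$. By Step~1, Lemma~\ref{lem:approx} applies to $\lambda$ and $\xi$. Fix an integer $Y$ so large that part~2 of Lemma~\ref{lem:transfer} holds for $\lambda^Y$, with $\eta_0/2$ in place of $\eta_0$.

The quotient $\lambda^Y/\xi$ has period $a=\prod_{p\le Y}p^{Y+1}$, and $Z_{\lambda^Y}(\delta)\asymp1/\delta$. Split the correlation into residue classes modulo $a$. For each small $\delta$ we find $1\le b\le a$ and $1\le h\le h_0$ with
\[
\Big|\sum_{n\ge1}\frac{z_n}{n^{1+\delta}}\Big|\gg\frac1\delta,\qquad z_n=\xi(an+b+h)\overline{\xi(an+b)}.
\]
This sum equals $\int_0^\infty T(e^{v/\delta})e^{-v}dv$, where $T(x)=\sum_{n\le x}z_n/n$ satisfies $|T(x)|\le1+\log x$. So there is a fixed $\eta\in(0,1)$ such that, for every small $\delta$, we have $|T(x)|\ge\eta\log x$ at some $x$ with $\eta\le\delta\log x\le1/\eta$.

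Take $\delta=(\eta^2/2)^j$ and apply Tao's theorem. We obtain points $X_j$, characters $\psi_j$ of period at most $A$, and reals $|t_j|\le AX_j$ such that
\[
2\le\frac{\log X_{j+1}}{\log X_j}\le2\eta^{-4},\qquad\mathbb D(\xi,\psi_j(n)n^{it_j};X_j)^2<A.
\]
We compare consecutive scales, as in~\cite{EDP,KMT}. The triangle inequality bounds the distance up to $X_j$ between $\psi_jn^{it_j}$ and $\psi_{j+1}n^{it_{j+1}}$. This means that
\[
\big|L\big(1+1/\log X_j+i(t_{j+1}-t_j),\,\psi_j\bar\psi_{j+1}\big)\big|\gg\log X_j.
\]
By Eq.~\eqref{eq:VK}, for large $j$ the character $\psi_j\bar\psi_{j+1}$ is principal and $t_{j+1}-t_j\ll1/\log X_j$. So the $\psi_j$ are eventually induced by one primitive character $\bar\chi_0$, and $t_j=\tau+O(1/\log X_j)$ for some $\tau$. It follows that $\mathbb D(\xi,\bar\chi_0n^{i\tau};X_j)$ is bounded. Together with Step~1, this proves the first assertion.

\emph{Step 3: irrational points.} We have
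\[
W_\delta(x)=\sqrt{Z(\delta)\zeta(1+\delta)}\ \big\langle\uu_\delta[w],\uu_\delta[(e(-mx))_m]\big\rangle.
\]
Apply Lemma~\ref{lem:approx} to $w$ and $\bar\chi_0$. For large $Y$ the sequence $w^Y$ is periodic. So $\sum w^Y_me(mx)m^{-1-\delta}=O(1)$ for irrational $x$, and the inner product with $w^Y$ in place of $w$ tends to zero. Letting $Y\to\infty$ finishes the proof.
\end{proof}

\subsection{Growth at roots of unity and Euler factors}

We now prove Theorem~\ref{thm:rigid}. If $\alpha\ne(k-1)/2$, take $\tau$ and $\chi_0$ from Proposition~\ref{prop:pret}. Otherwise, choose them so that the twist of $L$ by $\chi_0$ has a pole at $s_0$.

\subsubsection*{The dominant characters}

Fix $p_0$ such that $\sum_{j\ge1}(j+1)^Cp^{-j}<1/2$ for $p>p_0$. For primitive $\chi$, put
\[
\CL_\chi(\delta)=\prod_{p>p_0}\ \sum_{j\ge0}\frac{w_{p^j}\chi(p)^j}{p^{j(1+\delta)}},\qquad\text{so that}\qquad\log|\CL_\chi(\delta)|=\Re\sum_p\frac{w_p\chi(p)}{p^{1+\delta}}+O(1).
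\]
If there is a pole, then $|\CL_{\chi_0}(\delta)|\gg1/\delta$. If $\alpha\neq(k-1)/2$, the identity $2\Re z=1+|z|^2-|1-z|^2$ with $z=w_p\chi_0(p)$ gives
\begin{equation}\label{eq:size}
|\CL_{\chi_0}(\delta)|\asymp\sqrt{Z(\delta)/\delta}.
\end{equation}

By a diagonal argument, choose a sequence $\delta\to0$ along which $\log|\CL_\chi(\delta)|/\log(1/\delta)$ has a limit $\eta_\chi$ for every $\chi$. Then $\eta_{\chi_0}\ge1/2$. By Dirichlet's theorem, distinct primitive characters are asymptotically orthonormal for the weights $p^{-1-\delta}/\log(1/\delta)$. Bessel's inequality gives $\sum_\chi\eta_\chi^2\le4^C$.

So only finitely many $\chi$ have $\eta_\chi\ge1/4$. Let $R(\delta)$ be the largest $|\CL_\chi(\delta)|$ among them. Then $R\to\infty$. After passing to a subsequence, $\CL_\chi/R\to\rho_\chi$ for every $\chi$, and the set
\[
\Xi=\{\chi:\rho_\chi\ne0\}
\]
is finite and nonempty. All limits below are taken along this subsequence.

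\subsubsection*{The limit at a rational point}

Factor a primitive character as $\chi=\prod_p\chi_p$, with $\chi_p$ of conductor $p^{f_p}$. Let $\chi^\flat$ be the completely multiplicative unimodular function with $\chi^\flat(p)=\prod_{p'\ne p}\chi_{p'}(p)$. For each $p$, put $b_j=w_{p^j}\chi^\flat(p)^jp^{-j(1+\delta)}$ for $j\ge0$ and $b_j=0$ for $j<0$. Define
\begin{equation}\label{eq:G}
G_p(n)=\sum_{j\ge n}b_j-\frac{b_{n-1}}{p-1}\quad\text{if }f_p=0,\qquad\qquad G_p(n)=g_p\,b_{n-f_p}\quad\text{if }f_p\ge1,
\end{equation}
where $g_p\neq0$ is the Gauss sum of $\bar\chi_p$ divided by $\varphi(p^{f_p})$. For $v=\prod p^{n_p}$ and $(u,v)=1$, we claim that
\begin{equation}\label{eq:W}
W_\delta(u/v)=\sum_{\chi\text{ primitive}}\chi(u)\,\overline{\chi^\flat(v)}\,\prod_pG_p(n_p).
\end{equation}
Only characters of conductor dividing $v$ contribute.

To see this, write $m=m_1m_2$ with $m_1=\prod_{p\mid v}p^{j_p}$ and $(m_2,v)=1$. Expand $e(um_1m_2/v)$ in the characters $\chi(m_2)$ modulo $v$. By the Chinese remainder theorem, the coefficient of $\chi(m_2)$ is
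\[
\chi(u)\,\overline{\chi^\flat(v)}\,\chi^\flat(m_1)\prod_{p\mid v}\frac1{\varphi(p^{n_p})}\sum_{x\in(\Z/p^{n_p})^\times}\bar\chi_p(x)\,e\big(p^{j_p-n_p}x\big).
\]
If $f_p=0$, the local factor is $1$ for $j_p\ge n_p$, is $-1/(p-1)$ for $j_p=n_p-1$, and is $0$ otherwise. If $f_p\ge1$, it is $g_p$ for $j_p=n_p-f_p$ and $0$ otherwise. Summing over $m_1$ and $m_2$ gives Eq.~\eqref{eq:W}.

From now on, $G_p$ and $b_j$ are taken at $\delta=0$. Divide Eq.~\eqref{eq:W} by $R$ and pass to the limit. The limit $\rho(u/v)=\lim W_\delta(u/v)/R$ exists, and
\begin{equation}\label{eq:Phi}
\Phi(u,v):=v^{2s_0-k}\rho(u/v)=\sum_{\chi\in\Xi}\rho_\chi\,\chi(u)H_\chi(v).
\end{equation}
Here
\begin{equation}\label{eq:H}
H_\chi(v)=\prod_pH_p(n_p),\qquad H_p(n)=\kappa_p\big(p^{2s_0-k}\,\overline{\chi^\flat(p)}\big)^nG_p(n),
\end{equation}
where $\kappa_p=1/G_p(0)$ if $p>p_0$ and $f_p=0$, and $\kappa_p=1$ otherwise. In particular, $H_p(0)=1$ for almost all $p$.

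Eq.~\eqref{eq:G} can be inverted as an identity of power series:
\begin{equation}\label{eq:inv}
\begin{aligned}
\Big(1-\frac Xp\Big)\sum_jb_jX^j&=\Big(1-\frac1p\Big)\sum_{n\ge0}\big(G_p(n)-G_p(n+1)\big)X^n&&\text{if }f_p=0,\\
\sum_jb_jX^j&=g_p^{-1}\sum_{n\ge0}G_p(n+f_p)X^n&&\text{if }f_p\ge1.
\end{aligned}
\end{equation}
Since $b_0=1$, no $H_p$ vanishes identically.

\begin{lemma}\label{lem:per}
There is $M\geq1$ such that $H_\chi(v+M)=H_\chi(v)$ for all $\chi\in\Xi$ and all large $v$.
\end{lemma}

\begin{proof}
Let $Q$ be a common multiple of the conductors in $\Xi$ and, in case~(Q), of $c$. For a unit $u_0$ modulo $Q$, let $\Phi_0(v)$ be the right side of Eq.~\eqref{eq:Phi} with $u=u_0$. Distinct primitive characters are linearly independent on the units modulo $Q$. So it suffices to show that each $\Phi_0$ is eventually periodic. We use part~1 of Lemma~\ref{lem:transfer}, divided by $R$.

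\emph{Case (M), $N$ irrational.} Here $\alpha\ne(k-1)/2$. For $u/v\in I$, the point $\gamma(u/v)$ is irrational. Proposition~\ref{prop:pret} and Eq.~\eqref{eq:size} give $\rho(u/v)=0$. For large $v$ there is a prime $u\equiv u_0\pmod Q$ with $u<\epsilon v$ and $u\nmid v$. So $\Phi_0(v)=0$ for large $v$.

\emph{Case (M), $N$ rational.} Let $M$ be the numerator of $N$. Since $\gamma I\subset I$, iteration gives
\[
\Phi(u,v)=\Phi(u,v+jMu)\qquad(j\ge0,\ 0<u<\epsilon v).
\]
For large $v$, choose distinct primes $u,u'<\epsilon v$ that are congruent to $u_0$ and do not divide $v(v+M)$. Choose $j,j'\ge0$ with $ju-j'u'=1$. Then
\[
\Phi_0(v)=\Phi_0(v+jMu)=\Phi_0(v+M+j'Mu')=\Phi_0(v+M).
\]

\emph{Case (Q).} If $v>0$ and $\ell=cu+dv>0$, then $\Phi(u,v)=\Phi(au+bv,\ell)$. Also $\Phi(u+v,v)=\Phi(u,v)$. Applying $\gamma$, then a translation, then $\gamma^{-1}$, we get
\[
\Phi(u,v)=\Phi(u-jd\ell,\,v+jc\ell)\qquad(j\ge0).
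\]
Hence $\Phi_0(v)=\Phi_0(v+jcQ\ell)$ whenever $u\equiv u_0\pmod Q$, $(u,v)=1$ and $\ell>0$.

Fix $v$ and such a $u$, and put $v'=v+c^2Q^2$. Choose a large $u'\equiv u_0\pmod Q$, coprime to $v'$, such that $\ell'=cu'+dv'$ satisfies $\gcd(\ell,\ell')\mid cQ$. This is possible by the Chinese remainder theorem, applied to the primes $p\mid\ell v'$:
\begin{itemize}
\item If $p\mid Q$, adding multiples of $Q$ to $u'$ changes $\ell'$ by multiples of $cQ$. So we can make $\operatorname{ord}_p\ell'\le\operatorname{ord}_p(cQ)$.
\item If $p\nmid Q$, then $p\nmid c$, and we can make $p\nmid\ell'$. When $p\mid v'$, this also gives $p\nmid u'$.
\end{itemize}
Now choose $j,j'\ge0$ with $j\ell-j'\ell'=cQ$. Then $v+jcQ\ell=v'+j'cQ\ell'$, so $\Phi_0(v)=\Phi_0(v')$.
\end{proof}

\begin{lemma}\label{lem:char}
Fix $\chi\in\Xi$. There is $\psi$, either a primitive character or the zero function, such that
\[
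H_p(n+1)=\psi(p)H_p(n)
\]
for every $p$ and all large $n$. For almost all $p$, this holds for all $n\ge0$.
\end{lemma}

\begin{proof}
Write $H=H_\chi$ and fix $v_0$ with $H(v_0)\ne0$. If $v_1$ is the part of $v_0$ prime to $p$, then $H(p^nv_1)$ is a fixed nonzero multiple of $H_p(n)$. If $H$ is eventually zero, the claim follows with $\psi=0$.

Otherwise, take $v_0$ in the range of periodicity. For large primes $p\equiv1\pmod M$, the equality $H(pv_0)=H(v_0)$ gives $H_p(1)=H_p(0)$. Multiplying $v$ and $v+M$ by such a prime shows that $H$ has period $M$ on all positive integers.

On the integers prime to $Mv_0$, the function $x\mapsto H(xv_0)/H(v_0)$ is multiplicative and has period $M$. So it is a character modulo $M$. Let $\psi$ be the primitive character inducing it. Choosing representatives coprime to $vv_0$ gives
\[
H(xv)=\psi(x)H(v)\qquad\text{for all }v\text{ and all }x\text{ prime to }M.
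\]
This proves the claim for $p\nmid M$ and all $n\ge0$.

Let $p^e\,\|\,M$ with $e\geq1$, and take $v=p^nv_1$ with $n\ge e$. If $p$ does not divide the conductor of $\psi$, choose a unit $x$ modulo $M$ with $x\equiv p\pmod{M/p^e}$. Then $xv\equiv pv\pmod M$, so $H(pv)=\psi(p)H(v)$. If $p$ divides the conductor, choose a unit $x\equiv1\pmod{M/p^e}$ with $\psi(x)\ne1$. Then $xv\equiv v\pmod M$, so $H(v)=0$. This agrees with $\psi(p)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By Lemma~\ref{lem:char} and Eq.~\eqref{eq:H}, we have $G_p(n+1)=\theta_pG_p(n)$ in the stated range, where
\[
\theta_p=\psi(p)\chi^\flat(p)\,p^{k-2s_0}.
\]
Substitute $X=\overline{\chi^\flat(p)}\,p^{s_0-s}$ in Eq.~\eqref{eq:inv}. Then $\sum b_jX^j$ is the Euler factor $L_p(s)$ of $L$, and $\theta_pX=\psi(p)p^{k-s_0-s}$. If $f_p=0$, then $X/p=\bar\chi(p)p^{s_0-1-s}$. If $f_p\ge1$, then $\bar\chi(p)=0$. In both cases,
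\[
\big(1-\bar\chi(p)p^{s_0-1-s}\big)\big(1-\psi(p)p^{k-s_0-s}\big)L_p(s)
\]
is a polynomial in $p^{-s}$ with constant term $1$. It is constant for almost all $p$. This is the theorem, with $\nu_1=s_0-1$ and $\nu_2=k-s_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Assume condition~4. Proposition~\ref{prop:eis} provides a tower with the same $c_n$ as the given one for large $n$. The two Borel transforms therefore have the same poles and residues. This gives conditions~1 and~3, and the assertions about $\A$ and the Stokes constants. Condition~3 clearly implies condition~2.

Assume condition~1 or condition~2. By Lemma~\ref{lem:local}, we are in case~(M) or case~(Q), so Theorem~\ref{thm:rigid} applies. If its last factor were absent, Eq.~\eqref{eq:dir} would give $L(-n)\ll K^nn!$ for some $K$. This contradicts Eq.~\eqref{eq:cn}. So both factors are present.

Put $N'=N_1N_2D$ and $\chi_j(-1)=(-1)^{\varepsilon_j}$. Since $P$ is supported on the divisors of $D$, Eq.~\eqref{eq:dir} gives, with $C''\neq0$,
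\[
\frac{(2\pi i)^n}{n!}L(-n)=C''\Big(\frac{iN'}{2\pi}\Big)^n\frac{\Gamma(n+1+\nu_1)\Gamma(n+1+\nu_2)}{n!}\,\varsigma(n)\,\big(1+O(2^{-n})\big).
\]
Here $\varsigma(n)=\prod_{j=1,2}\sin\frac\pi2(\varepsilon_j-\nu_j-n)$ depends only on the parity of $n$.

Restrict $n$ to a parity class on which $S_1+(-1)^{n+k}S_{-1}\ne0$, and compare with Eq.~\eqref{eq:cn}. On this class $\varsigma(n)\ne0$, and
\[
\Big(\frac{iN'\A}{2\pi}\Big)^n\,\frac{\Gamma(n+1+\nu_1)\Gamma(n+1+\nu_2)}{\Gamma(n+1)\Gamma(n+k)}
\]
converges exponentially fast to a nonzero limit. Since $\nu_1+\nu_2=k-1$, Stirling's formula shows that the gamma quotient equals $1-\nu_1\nu_2/n+O(n^{-2})$. Hence $\A=\pm2\pi i/N'$ and $\nu_1\nu_2=0$.

After relabelling, $\nu_1=0$ and $\nu_2=k-1$. The condition $\varsigma(n)\ne0$ now says that $\varepsilon_1-n$ and $\varepsilon_2-k+1-n$ are both odd. So $\chi_1\chi_2(-1)=(-1)^{k+1}$, which gives condition~4. \qed

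\section{Conclusions}\label{sec:end}

For pure $L$-series that are not of cuspidal size, Theorem~\ref{thm:main} gives the complete list of towers for which either conjecture of~\cite{FR} holds with a matrix that moves $\infty$ and the weight of the tower. The paradigm of modular resurgence closes on this list. Indeed, up to a constant, the series $L^*$ in Eq.~\eqref{eq:dual} is again of the form in Eq.~\eqref{eq:eis}, with the same $N$, and its own dual is $L$.

In weight $0$, the list consists of suitable finite combinations of dilates of the Lambert series
\[
\sum_{m,n\ge1}\chi_1(m)\chi_2(n)\frac{q^{mn}}n,\qquad\chi_1\chi_2\text{ odd}.
\]
No example has $N=1$ or $N=2$. For $N=3$ there are exactly two, and up to normalization they are the weak and strong coupling series of local $\mathbb P^2$.

We have not obtained a classification in the cuspidal case, where $\alpha=(k-1)/2$ and no twist has a pole on the line $\Re s=\alpha+1$. There, Lebesgue measure is compatible with the transformation law in Lemma~\ref{lem:transfer}, and the argument gives no information. Theorem~\ref{thm:FE} still applies to exact towers and shows that median resummation amounts to one functional equation. Passing from that equation to a congruence subgroup is a Maass-form version of the problem of~\cite{CF}, which we do not address. We have also not removed the purity assumption, or treated singularities other than simple poles.

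\end{document}
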